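\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint,pifont}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\w}{\mathtt{w}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\bo}{\boldsymbol{\omega}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\sgn}{\operatorname{sgn}}

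\title{Time-periodic vortex patches in bounded domains\\ via a Lagrangian Newton scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Euler equations in a bounded simply connected planar domain, in which a single point vortex typically travels along a closed orbit. A theorem of Hassainia, Hmidi and Roulley states that, under two non-degeneracy conditions, most of these orbits are followed by time-periodic concentrated vortex patches. We give a short and self-contained proof. When the boundary of the patch is parametrized by fluid particles, the linearized equation is triangular and its transport part already has constant coefficients. The Nash--Moser scheme and the KAM reduction nested inside it are then replaced by one Newton iteration, started from an explicit ellipse. The proof does not need the spectral condition on the monodromy matrix, and it produces real analytic patches.
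\end{abstract}

\tableofcontents

\section{Introduction}

We work with the incompressible Euler equations in a bounded simply connected domain $\D$ of the plane, written for the vorticity as
\begin{equation}\label{euler}
\partial_t\bo+u\cdot\nabla\bo=0,\qquad u=\nabla^\perp\Psi,\qquad \Psi=\Delta_{\D}^{-1}\bo,\qquad \nabla^\perp=(-\partial_2,\partial_1),
\end{equation}
where $\Delta_\D$ is the Dirichlet Laplacian. All the vorticities below have compact support, and no regularity of $\partial\D$ is required. Yudovich's class \cite{Y} of bounded weak solutions contains the vortex patches, which are multiples of characteristic functions of moving domains. Patches that keep their shape have been constructed by bifurcation \cite{Bu,HMV}, by variational methods \cite{Tu} and by the implicit function theorem \cite{HM}. For patches that deform recurrently one meets small divisors. Quasi-periodic examples were found near Kirchhoff ellipses \cite{BHM} and near discs and annuli \cite{HR,HHR2}.

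Point vortices are another source of recurrent motions. Hassainia, Hmidi and Masmoudi \cite{HHM} turned the leapfrogging of four point vortices into a motion of four patches, periodic in a translating frame. Hassainia, Hmidi and Roulley \cite{HHR} adapted their method to one vortex in a bounded domain. Later constructions concern vortex rings \cite{GHH} and translating dipoles \cite{FHM}; see the survey \cite{Ga}. All four constructions rest on Nash--Moser schemes.

Our purpose is to give a simpler proof of the main theorem of \cite{HHR}, of which we know no other proof. A point vortex of circulation $\pi$ in $\D$ obeys
\begin{equation}\label{pv}
\dot\xi=\nabla^\perp H(\xi),\qquad H=\tfrac14\mathcal R,
\end{equation}
where $\mathcal R$ is the Robin function. Let $I=[\lambda_*,\lambda^*]$, $\lambda_*<\lambda^*$, be an interval of regular values of $H$. Let $(\xi_\lambda)_{\lambda\in I}$ be a continuous family of periodic orbits with $H(\xi_\lambda)=\lambda$, and denote their minimal periods by $T(\lambda)$.

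\begin{theorem}\label{thm1}
Assume that $T'$ does not vanish on $I$. For every small enough $\eps>0$ there is a Cantor set $\mathscr C_\eps\subset I$, with $|I\setminus\mathscr C_\eps|\leqslant C\sqrt\eps$, such that for each $\lambda\in\mathscr C_\eps$ the equations \eqref{euler} have a solution
\[
\bo(t)=\eps^{-2}\mathbf 1_{D_t},\qquad D_t=\xi_\lambda(t)+\eps O_t,\qquad D_{t+T(\lambda)}=D_t,
\]
where $O_t$ has area $\pi$ and is a real analytic perturbation of size $\eps^2$ of the unit disc.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item The shape of $O_t$ is described in Theorem \ref{thm2}. Together, the two statements contain Theorems 1.1 and 3.1 of \cite{HHR}.
\item In \cite{HHR} it is also assumed that $1$ is not an eigenvalue of a certain monodromy matrix. That matrix plays no role here. In our proof, translations of the patch are governed by a different linear system, the variational equation of \eqref{pv}. Since $\dot\xi_\lambda$ solves this equation, $1$ is always one of its Floquet multipliers. We handle this degeneracy by means of the condition $T'\neq0$ and the conservation of energy.
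\end{enumerate}
\end{remark}

Consequently, the condition on the Riemann map in \cite[Cor.~3.3]{HHR}, which excludes for example the regular polygons, can be dropped.

\begin{coro}\label{cor}
If $\mathcal R$ has only one critical point, in particular if $\D$ is convex, then Theorem \ref{thm1} applies to every compact interval of $(\min H,\infty)$ that avoids a certain discrete set.
\end{coro}

In \cite{HHR} the boundary of the patch is a polar graph. The linearized equation is then a transport equation with variable coefficients. It is straightened by an explicit change of variables followed by an infinite KAM iteration. This is done at each step of a Nash--Moser iteration, which has to start from an approximate solution of high order. Both iterations are imported from \cite{HHM}. Our argument has the following three steps.

\medskip
\ding{202} \textit{Lagrangian formulation.} We ask that the particles on the boundary move linearly in the parametrizing angles. The relabeling symmetry and incompressibility then make the linearized operator triangular, with constant transport coefficients, up to a term proportional to the error (Lemma \ref{lem-lin}). No change of variables is needed to invert it.

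\medskip
\ding{203} \textit{Estimates uniform in $\eps$.} The small divisors are smaller than $\eps^2$, but they occur only at time frequencies of size at least $\eps^{-2}$. Their smallness can therefore be paid for with derivatives (Lemma \ref{lem-div}). The remaining factors $\eps^{-2}$ affect only translations and rotations of the patch, which are symmetries of the self-induced velocity. Thus an ellipse is a good enough first approximation.

\medskip
\ding{204} \textit{One iteration.} We run Newton's method in algebras of absolutely convergent Fourier series. There the nonlinear estimates come from power series, and neither tame estimates nor smoothing operators are used.

\medskip
Several ingredients are borrowed. Step \ding{202} carries over to the contour dynamics of \cite{ZHR} the parametrization method of finite-dimensional KAM theory \cite{SZ,LM,LGJV}. The iteration in shrinking analytic strips is classical; see \cite{Po}. Adding a parameter that conservation of energy later forces to vanish is a standard device for periodic orbits \cite{MFGDV}. The elliptical response of a patch to a strain goes back to \cite{MS}. The scaling, the two families of divisors, the weighted Lipschitz norms and the separation of the modes $\pm1$ come from \cite{HHM,HHR}. No result of these two papers, and no KAM or Nash--Moser theorem, is used below.

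\section{Motion of a single vortex}

We identify $\mathbb R^2$ with $\mathbb C$, so that $\nabla^\perp=\ii\nabla$, and we write $x\cdot y=\Rea(\bar xy)$ and $x\wedge y=\Ima(\bar xy)$. The symbol $\fint$ denotes the mean over $\T=\mathbb R/2\pi\mathbb Z$. Subscripts $\varphi$ and $\theta$ denote derivatives.

\subsection{Green and Robin functions}

Let $\Phi$ map $\D$ conformally onto the unit disc. Then $\Psi(x)=\frac1{2\pi}\int_\D\big(\log|x-y|+K(x,y)\big)\bo(y)\,dy$, where
\[
K(x,y)=\log\left|\frac{\Phi(x)-\Phi(y)}{(x-y)\big(1-\Phi(x)\overline{\Phi(y)}\big)}\right|.
\]
The function $K$ is symmetric, real analytic on $\D\times\D$, and harmonic in each variable. The Robin function is $\mathcal R(x)=K(x,x)$. Hence $\nabla H(x)=\frac12(\nabla_xK)(x,x)$, where $\nabla_x$ acts on the first variable. With $\partial_x$ the complex derivative in that variable, set $\w(x)=2(\partial_x^2K)(x,x)$. Putting $b=\Phi''/\Phi'$ and $g=\Phi'\overline\Phi/(1-|\Phi|^2)$, one finds $\partial\mathcal R=\frac b2+g$ and
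\begin{equation}\label{w}
\w=\frac{\Phi'''}{3\Phi'}-\frac{b^2}4+bg+g^2=(\partial\mathcal R)^2+\tfrac13S(\Phi),\qquad S(\Phi)=\frac{\Phi'''}{\Phi'}-\frac32\Big(\frac{\Phi''}{\Phi'}\Big)^2.
\end{equation}

\subsection{Periodic orbits and their variational equation}

Since \eqref{euler} is autonomous, the origin of time on each orbit is at our disposal. We place the points $\xi_\lambda(0)$ on one gradient line of $H$, and we write
\[
\omega(\lambda)=2\pi/T(\lambda),\qquad \xi_\lambda(t)=p(\lambda,\omega t),\qquad q=\partial_\lambda p.
\]
By analytic dependence on initial data, $\omega$ and $p$ are real analytic near $I$ and $I\times\T$. By assumption $\omega'\neq0$. We usually omit $\lambda$, and from now on $\w$ means $\w(p(\varphi))$. From $\omega p_\varphi=\nabla^\perp H(p)$ and $H(p)=\lambda$ we get
\begin{equation}\label{frame}
\nabla H(p)\cdot q=1,\qquad p_\varphi\wedge q=-1/\omega .
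\end{equation}
Let $A(\varphi)$ be the differential of $\nabla^\perp H$ at $p(\varphi)$, and let $\cL a=\omega a_\varphi-Aa$.

\begin{lemma}\label{lem-ode}
For each smooth $g:\T\to\mathbb C$, the equation $\cL a-\mu q=g$ has a solution $a:\T\to\mathbb C$, $\mu\in\mathbb R$. It is unique up to adding to $a$ a real multiple of $p_\varphi$. If $g=g_1p_\varphi+g_2q$ with $g_1,g_2$ real, one solution is
\begin{equation}\label{ode}
\begin{gathered}
a=x_1p_\varphi+x_2q,\qquad \mu=-\fint g_2,\\
x_2=\frac1\omega\partial_\varphi^{-1}g_2-\frac1{\omega'}\fint g_1,\qquad x_1=\frac1\omega\partial_\varphi^{-1}(g_1+\omega'x_2).
\end{gathered}
\end{equation}
Here $\partial_\varphi^{-1}$ divides the Fourier mode $l\neq0$ by $\ii l$ and removes the mean.
\end{lemma}

\begin{proof}
Differentiating $\omega p_\varphi=\nabla^\perp H(p)$ gives $\cL p_\varphi=0$ and $\cL q=-\omega'p_\varphi$. In the frame $(p_\varphi,q)$ the equation therefore reads $\omega\partial_\varphi x_1-\omega'x_2=g_1$ and $\omega\partial_\varphi x_2-\mu=g_2$. This system determines everything except the mean of $x_1$.
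\end{proof}

The effect of the wall near the vortex is described by the kernel
\begin{equation}\label{k}
k(x,y)=\eps^{-2}\big[K(p+\eps x,p+\eps y)-K(p,p)-2\eps\nabla H(p)\cdot(x+y)\big]=\sum_{n\geqslant2}\eps^{n-2}k_n(x,y).
\end{equation}
Each $k_n$ is a homogeneous polynomial of degree $n$, harmonic in $x$ and in $y$, with coefficients depending on $(\lambda,\varphi)$. By the definitions of $\w$ and $A$,
\begin{equation}\label{k2}
k_2(x,y)=\tfrac12\Rea\big(\w(x^2+y^2)\big)+B(x,y),\qquad \tfrac12(\nabla_x^\perp k_2)(a,a)=Aa,
\end{equation}
where $B$ is real bilinear.

\section{Main results}

\subsection{Desingularization in Lagrangian variables}

Write $\zeta=e^{\ii\theta}$ and $\langle f\rangle=\fint f\,d\theta$. Let $z(\varphi,\theta)$ be a smooth function on $\T^2$ that is $C^1$-close to $\zeta$. The curve $z(\varphi,\cdot)$ bounds a domain $\Omega=\Omega(\varphi)$, star-shaped about $0$, of area $\pi\langle z\wedge z_\theta\rangle$. We call $z$ \emph{normalized} if this area equals $\pi$ for all $\varphi$. Set
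\[
\psi_z(x)=\frac1{2\pi}\int_\Omega\big(\log|x-y|+\eps^2k(x,y)\big)\,dy,\qquad V(z)=(\nabla^\perp\psi_z)(z).
\]
Our unknown is $X=(z,\nu,\mu)$, where $\nu$ and $\mu$ are real numbers, and our equation is
\begin{equation}\label{F}
\F(X):=\cD z-V(z)-\eps^2\mu q=0,\qquad \cD=\eps^2\omega\partial_\varphi+\nu\partial_\theta .
\end{equation}

\begin{lemma}\label{lem-euler}
Let $\eps$ be small. If $z$ is normalized and $\F(X)=0$, then $\mu=0$, and $\bo=\eps^{-2}\mathbf 1_{D_t}$ with $D_t=p(\omega t)+\eps\Omega(\omega t)$ is a weak solution of \eqref{euler}.
\end{lemma}

\begin{proof}
Let $\Psi$ and $u$ be the stream function and the velocity generated by $\bo$. Since $|\Omega|=\pi$, we have $\Psi(t,p+\eps x)=\psi_z(x)+\eps\nabla H(p)\cdot x$ up to a function of $t$. Thus $u(t,p+\eps x)=\eps^{-1}\nabla^\perp\psi_z(x)+\dot\xi_\lambda$. By \eqref{F}, the boundary points $p(\omega t)+\eps z(\omega t,\theta+\nu t/\eps^2)$ move with velocity $u+\eps\mu q$.

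This field is divergence free and $u\cdot\nabla\Psi=0$. So the energy $\mathcal E=\frac12\int\bo\Psi$ satisfies
\[
\dot{\mathcal E}=\eps^{-2}\int_{D_t}\nabla\Psi\cdot(u+\eps\mu q)=\frac{\eps\mu}{2\pi}\,q\cdot\iint_{\Omega\times\Omega}(\nabla_xK)(p+\eps x,p+\eps y)\,dx\,dy=\eps\mu\big(\pi+O(\eps)\big).
\]
Here the logarithmic kernel drops out by antisymmetry, and the last equality uses \eqref{frame}. As $\mathcal E$ is periodic, $\mu=0$. Hence $\partial D_t$ is transported by $u$, which is \eqref{euler} for a patch.
\end{proof}

\subsection{General statement}

The precise form of Theorem \ref{thm1} is as follows.

\begin{theorem}\label{thm2}
Assume that $T'$ does not vanish on $I$. There are $\eps_0,C>0$ such that for each $\eps\in(0,\eps_0)$ there is a Cantor set $\mathscr C_\eps\subset I$, with $|I\setminus\mathscr C_\eps|\leqslant C\sqrt\eps$, having the following property. For every $\lambda\in\mathscr C_\eps$, the equations \eqref{euler} have a solution $\eps^{-2}\mathbf 1_{D_t}$ with $D_t=p(\omega t)+\eps O_t$, $|O_t|=\pi$, and
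\[
O_t=\Big\{\ell e^{\ii\theta}:\ 0\leqslant\ell<\sqrt{1+2\eps r(\omega t,\theta)},\ \theta\in\T\Big\}.
\]
The function $r$ is real analytic on $\T^2$. In every space $H^s(\T^2)$, uniformly in $\lambda$,
\[
r(\varphi,\theta)=-\eps\Rea\Big\{\Big[(\partial\mathcal R)^2+\tfrac13S(\Phi)\Big]\big(p(\varphi)\big)\,e^{2\ii\theta}\Big\}+O(\eps^2).
\]
\end{theorem}

\begin{remark}
In \cite[Thm.~3.1]{HHR} the remainder is $O(\eps^\alpha)$ for some $\alpha\in(1,2)$. The radius is printed there as $\sqrt{1+\eps r}$, but the expansion of $r$ is derived for the normalization $\sqrt{1+2\eps r}$ used in the rest of that paper.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor}]
The function $H$ tends to $+\infty$ at $\partial\D$. If it has only one critical point, each level above the minimum is a single periodic orbit, and $T$ is analytic on $(\min H,\infty)$. As observed in \cite{HHR}, $T$ is the derivative of the enclosed area, so $\int T\,d\lambda\leqslant|\D|$ and $T$ is not constant. The zeros of $T'$ are therefore isolated. The Robin function of a bounded convex domain has exactly one critical point \cite{CF,Gu}.
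\end{proof}

\section{Proof of Theorem \ref{thm2}}

\subsection{Functional setting}

Fix $\gamma=\eps^{5/2}$. All unknowns depend on $\lambda$ in a compact set $\Lambda\subset I$. For $g:\Lambda\to\mathbb C$, and for $f$ on $\Lambda\times\T^d$ with Fourier coefficients $f_m(\lambda)$, put
\[
|g|_\Lambda=\sup_\Lambda|g|+\gamma\Lip_\Lambda g,\qquad \|f\|_{\sigma,s}=\sum_{m\in\mathbb Z^d}(1+|m|)^se^{\sigma|m|}|f_m|_\Lambda,\qquad \|f\|_\sigma=\|f\|_{\sigma,0},
\]
where $|m|=\sum|m_i|$. On $\T^2$ we write $m=(l,j)$, with $l$ dual to $\varphi$ and $j$ dual to $\theta$.

By analyticity and compactness we can fix $\sigma_0\in(0,1]$ such that $p$, $p_\varphi$, $q$ have bounded norms $\|\cdot\|_{\sigma_0,2}$ and the coefficients of $k_n$ have norms at most $C^n$. Throughout, $\sigma\in[\sigma_0/2,\sigma_0]$ and $\eps$ is small. Constants do not depend on $\eps$, $\sigma$, $\Lambda$ or the unknown $X$. Unless stated otherwise, $O(\cdot)$ refers to $\|\cdot\|_\sigma$. We use four elementary facts.

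\begin{itemize}
\item[(a)] Each $\|\cdot\|_{\sigma,s}$ is a Banach algebra norm. Conjugation preserves it, and averaging in an angle does not increase it. Hence a convergent power series in $f$ and $\bar f$ defines a smooth map, with uniformly bounded derivatives of each order on smaller balls.

\item[(b)] The difference quotient
\[
(Qf)(\varphi,\theta,\eta)=\frac{f(\varphi,\theta)-f(\varphi,\eta)}{e^{\ii\theta}-e^{\ii\eta}}
\]
satisfies $\|Qf\|_{\sigma,s}\leqslant C\|f\|_{\sigma,s+1}$. Indeed, $Q\zeta^j$ is a sum of $|j|$ terms $\pm e^{\ii(j_1\theta+j_2\eta)}$ with $|j_1|+|j_2|\leqslant|j|+1$. In particular $Q\zeta=1$ and $Q\bar\zeta=-e^{-\ii(\theta+\eta)}$.

\item[(c)] The solution \eqref{ode} satisfies $\|a\|_\sigma+|\mu|_\Lambda\leqslant C\|g\|_\sigma$. This follows from (a) and \eqref{frame}.

\item[(d)] Given $\sigma$, write $f\prec\varrho$ if there are constants $C,N$ such that $\|f\|_{\sigma-\delta}\leqslant C\delta^{-N}\varrho$ for all $\delta\in(0,\sigma-\sigma_0/2]$. Such bounds can be multiplied together. They are preserved by Fourier multipliers of polynomial growth, in particular by derivatives, because $(1+|m|)^Ne^{-\delta|m|}\leqslant C_N\delta^{-N}$.
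\end{itemize}

\subsection{Approximate solution and nonlinear estimates}

Let $h^\flat$ denote $h$ with its modes $j=0$ and $j=1$ removed. We decompose
\[
z=a(\varphi)+c(\varphi)\zeta+\eps^2v,\qquad \eps^2v=z^\flat,
\]
and we measure increments $Y=(h,\hat\nu,\hat\mu)$ of $X$ by
\[
[Y]_\sigma=\|h\|_{\sigma,2}+\eps^{-2}\|h^\flat\|_{\sigma,2}+\eps^{-2}|\hat\nu|_\Lambda+|\hat\mu|_\Lambda .
\]
The notation $[Y]\prec\varrho$ is understood as in (d). The starting point is a normalized ellipse:
\[
X_0=(z^\circ,\tfrac12,0),\qquad z^\circ=\sqrt{1+\eps^4|\w|^2}\,\zeta-\eps^2\bar\w\bar\zeta .
\]
Let $\cB_\sigma$ be the ball $[X-X_0]_\sigma\leqslant\eps^{3/4}$. On this ball,
\begin{equation}\label{ball}
\|a\|_{\sigma,2}+\|c-1\|_{\sigma,2}+\|v+\bar\w\bar\zeta\|_{\sigma,2}\leqslant C\eps^{3/4},\qquad |\nu-\tfrac12|_\Lambda\leqslant\eps^{11/4}.
\end{equation}

\begin{lemma}\label{lem-nl}
We have $\|\F(X_0)\|_\sigma\leqslant C\eps^3$. For $X\in\cB_\sigma$,
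\[
\|d\F(X)[Y]\|_\sigma\leqslant C\eps^2[Y]_\sigma,\qquad \|d^2\F(X)[Y,Y]\|_\sigma\leqslant C\eps^2[Y]_\sigma^2 .
\]
\end{lemma}

\begin{proof}
Since $\Omega$ is star-shaped,
\begin{equation}\label{star}
\frac1{2\pi}\int_\Omega f(y)\,dy=\int_0^1\!\fint f\big(\tau z(\eta)\big)\,(z\wedge z_\theta)(\eta)\,d\eta\,\tau\,d\tau .
\end{equation}
By Green's formula, $V=U+\eps^2P$ with
\[
U(z)=-\fint\log|z(\theta)-z(\eta)|\,z_\theta(\eta)\,d\eta,\qquad P(z)=\frac1{2\pi}\int_\Omega(\nabla_x^\perp k)(z(\theta),y)\,dy .
\]
The operator $\cS_0f=\fint\log|e^{\ii\theta}-e^{\ii\eta}|f(\eta)\,d\eta$ multiplies the mode $j\neq0$ by $-1/(2|j|)$. Put
\[
W(z):=\tfrac12z_\theta-U(z)=\big(\tfrac12+\cS_0\big)z_\theta+\fint\log|Qz|\,z_\theta(\eta)\,d\eta .
\]
By (a), (b) and \eqref{star}, the maps $W$ and $P$ are smooth from a fixed $\|\cdot\|_{\sigma,2}$-ball around $\zeta$ into the space with norm $\|\cdot\|_\sigma$, with uniformly bounded derivatives. Moreover $W(\zeta)=0$, and $W(a+cz)=cW(z)$ whenever $a$ and $c\neq0$ do not depend on $\theta$. Therefore
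\begin{equation}\label{scaled}
\eps^{-2}\F(X)=\omega z_\varphi+\frac{\nu-\frac12}{\eps^2}\,z_\theta+\int_0^1c\;dW\Big(\zeta+\tau\eps^2\frac vc\Big)\Big[\frac vc\Big]\,d\tau-P(z)-\mu q .
\end{equation}
The right side has uniformly bounded derivatives with respect to $(z,c,v,\eps^{-2}(\nu-\frac12),\mu)$. The increments of these variables are bounded by $C[Y]_\sigma$, which proves the estimates on $d\F$ and $d^2\F$.

For small $b=b(\varphi)$ we have $Q(\zeta+b\bar\zeta)=1-be^{-\ii(\theta+\eta)}$, and $\frac12+\cS_0$ vanishes on the modes $\pm1$. Hence $W(\zeta+b\bar\zeta)=-\frac\ii2b\bar\zeta+O(\|b\|_{\sigma,2}^2)$, and so $W(z^\circ)=\frac\ii2\eps^2\bar\w\bar\zeta+O(\eps^4)$. On the other hand, \eqref{k2} gives $P(z^\circ)=P(\zeta)+O(\eps^2)=\frac\ii2\bar\w\bar\zeta+O(\eps)$. Since $z^\circ_\varphi=O(\eps^2)$, we conclude that
\[
\F(X_0)=\eps^2\omega z^\circ_\varphi+W(z^\circ)-\eps^2P(z^\circ)=O(\eps^3).\qedhere
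\]
\end{proof}

\subsection{Structure of the linearized operator}

Fix $X\in\cB_\sigma$. Put $E=\F(X)$ and $Lh=\cD h-dV(z)[h]$, so that
\[
d\F(X)[Y]=Lh+\hat\nu z_\theta-\eps^2\hat\mu q .
\]
We also need the single layer operator
\begin{equation}\label{S}
\cS\beta=\cS_0\beta+\fint\kappa(\varphi,\theta,\eta)\beta(\varphi,\eta)\,d\eta,\qquad \kappa=\log|Qz|+\eps^2k\big(z(\theta),z(\eta)\big).
\end{equation}

\begin{lemma}\label{lem-lin}
For real $\alpha(\varphi,\theta)$, and for complex $h(\varphi,\theta)$ with $\beta=h\wedge z_\theta$,
\begin{align}
L[\alpha z_\theta]&=(\cD\alpha)z_\theta+\alpha E_\theta,\label{tan}\\
(Lh)\wedge z_\theta&=(\cD+\partial_\theta\cS)\beta-h\wedge E_\theta .\label{nor}
\end{align}
If $z$ is normalized, then $\langle E\wedge z_\theta\rangle=0$, and for complex $\hat a(\varphi)$,
\begin{equation}\label{tra}
L\hat a=\eps^2\cL\hat a+O\big(\eps^3\|\hat a\|_\sigma\big),\qquad \langle(L\hat a)\wedge z_\theta\rangle=0 .
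\end{equation}
\end{lemma}

\begin{proof}
Note that $E_\theta=\cD z_\theta-V_\theta$. The function $\psi_z$ depends on the curve and not on its parametrization. Hence $dV[\alpha z_\theta]=\alpha V_\theta$, which gives \eqref{tan}.

The function $\psi_z$ is $C^1$, and moving the curve by $h$ sweeps out the signed area $\beta\,d\eta$. So the derivative of $\psi_z(z)$ in the direction $h$ is $\nabla\psi_z(z)\cdot h+\cS\beta=h\wedge V+\cS\beta$. Differentiating the identity $\partial_\theta[\psi_z(z)]=z_\theta\wedge V$ in the direction $h$, we obtain
\[
-dV[h]\wedge z_\theta=h\wedge V_\theta+\partial_\theta\cS\beta .
\]
Adding $(\cD h)\wedge z_\theta=\cD\beta-h\wedge\cD z_\theta$ gives \eqref{nor}.

The terms $V\wedge z_\theta$ and $q\wedge z_\theta$ are $\theta$-derivatives. Thus $\langle E\wedge z_\theta\rangle=\frac12\eps^2\omega\,\partial_\varphi\langle z\wedge z_\theta\rangle$, which vanishes when $z$ is normalized. Next, $U$ is invariant under translations, while
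\[
dP(z)[\hat a]=\frac1{2\pi}\int_\Omega\big((\hat a\cdot\nabla_x+\hat a\cdot\nabla_y)\nabla_x^\perp k\big)(z,y)\,dy=A\hat a+O(\eps\|\hat a\|_\sigma)
\]
by \eqref{k2}, \eqref{star} and $|\Omega|=\pi$. This is the first part of \eqref{tra}. The second part follows from \eqref{nor}, because $\hat a\wedge z_\theta$ and $\hat a\wedge E_\theta$ are $\theta$-derivatives.
\end{proof}

\subsection{Invertibility of the linearized operator}

The symbols of $\cD$ and $\cD+\partial_\theta\cS_0$ are $\ii d^0_{l,j}$ and $\ii d^1_{l,j}$, where
\[
d^\iota_{l,j}(\nu)=\eps^2\omega l+\nu j-\tfrac\iota2\sgn j,\qquad \iota\in\{0,1\}.
\]
We call an index $(\iota,l,j)$ \emph{admissible} if $|j|>\iota$. By \eqref{ball}, $\Lip_\Lambda\nu\leqslant\eps^{1/4}$, and $|j|/8\leqslant|\nu j-\frac\iota2\sgn j|\leqslant|j|$ for admissible indices. Hence there is a constant $C_0$ such that $|d^\iota_{l,j}|\geqslant(\eps^2|l|+|j|)/C_0$ unless
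\begin{equation}\label{crit}
|j|/C_0\leqslant\eps^2|l|\leqslant C_0|j| .
\end{equation}
We call $X$ \emph{non-resonant} if $|d^\iota_{l,j}(\nu)|\geqslant\gamma j^{-2}$ on $\Lambda$ for all admissible indices.

\begin{lemma}\label{lem-div}
If $X\in\cB_\sigma$ is non-resonant, then for all admissible indices
\[
|1/d^\iota_{l,j}|_\Lambda\leqslant C\gamma^{-1}|j|^5\qquad\text{and}\qquad |1/d^\iota_{l,j}|_\Lambda\leqslant C(|l|+|j|)^7 .
\]
\end{lemma}

\begin{proof}
For $d=d^\iota_{l,j}$ we have $\Lip d\leqslant C(\eps^2|l|+|j|)$ and $\Lip(1/d)\leqslant\Lip d/\inf|d|^2$. If \eqref{crit} fails, it follows that $|1/d|_\Lambda\leqslant C$. If \eqref{crit} holds, then $|1/d|_\Lambda\leqslant\gamma^{-1}j^2+C\gamma^{-1}|j|^5$, and moreover $\gamma^{-1}\leqslant\eps^{-4}\leqslant C_0^2l^2$.
\end{proof}

We can now solve the normal component of the linearized equation.

\begin{proposition}\label{prop-inv}
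Let $X\in\cB_\sigma$ be normalized and non-resonant. Let $f$ be real, with $\langle f\rangle=0$ and $\|f\|_\sigma<\infty$. There are a complex $\hat a(\varphi)$, a real $\hat\mu$, and a real $\beta(\varphi,\theta)$ with $\langle\beta\rangle=0$, such that
\begin{equation}\label{M}
\mathcal M(\hat a,\hat\mu,\beta):=(L\hat a-\eps^2\hat\mu q)\wedge z_\theta+(\cD+\partial_\theta\cS)\beta=f
\end{equation}
and
\begin{equation}\label{Mest}
\hat a,\ \hat\mu\prec\eps^{-2}\|f\|_\sigma,\qquad \beta\prec\|f\|_\sigma .
\end{equation}
\end{proposition}

\begin{proof}
Write the modes $j=\pm1$ of $f$ as $g\wedge\ii\zeta=\Rea(\bar g\zeta)$, where $g=g(\varphi)$. Define a linear map $\mathcal Tf=(\hat a,\hat\mu,\beta)$ by
\[
\eps^2(\cL\hat a-\hat\mu q)=g,\qquad \beta_{l,j}=\frac{f_{l,j}}{\ii d^1_{l,j}}\ \ (|j|\geqslant2),\qquad \beta_{l,j}=0\ \ (|j|\leqslant1),
\]
using \eqref{ode} for the first equation. The function $\beta$ is real because $d^1$ is odd in $(l,j)$. By (c) we have $\|\hat a\|_\sigma+|\hat\mu|_\Lambda\leqslant C\eps^{-2}\|f\|_\sigma$. With the second bound of Lemma \ref{lem-div}, this shows that $\mathcal Tf$ satisfies \eqref{Mest}.

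By \eqref{tra} and \eqref{S}, the function $\mathcal M\mathcal Tf$ has zero mean in $\theta$, and
\begin{equation}\label{MT}
\mathcal M\mathcal Tf-f=g\wedge(z_\theta-\ii\zeta)+O(\eps\|f\|_\sigma)+\fint\kappa_\theta\,\beta(\eta)\,d\eta .
\end{equation}
The first term is $O(\eps^{3/4}\|f\|_\sigma)$ by \eqref{ball}. For the last one, $Qz=c+\eps^2Qv$, so that (b) and \eqref{ball} give
\[
\kappa=\log|c|+\eps^2\Rea\big(\w e^{\ii(\theta+\eta)}\big)+\eps^2k_2(e^{\ii\theta},e^{\ii\eta})+R,\qquad \|R\|_{\sigma,1}\leqslant C\eps^{11/4}.
\]
By \eqref{k2}, the $\theta$-derivative of the explicit part contains only the modes $0$ and $\pm1$ in $\eta$, so it annihilates $\beta$. The first bound of Lemma \ref{lem-div} and the inequality $|j|^5\leqslant Ce^{\sigma|j|}$ now yield
\[
\Big\|\fint\kappa_\theta\,\beta(\eta)\,d\eta\Big\|_\sigma\leqslant\|R_\theta\|_\sigma\sum_{l,j}e^{\sigma|l|}|\beta_{l,j}|_\Lambda\leqslant C\eps^{11/4}\gamma^{-1}\|f\|_\sigma=C\eps^{1/4}\|f\|_\sigma .
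\]
Thus $\mathcal M\mathcal T$ is within $\frac12$ of the identity on the space of real functions with zero mean in $\theta$, normed by $\|\cdot\|_\sigma$. The required solution is $\mathcal T(\mathcal M\mathcal T)^{-1}f$.
\end{proof}

\subsection{Construction of solutions and measure of the Cantor set}

\begin{proposition}[Newton step]\label{prop-step}
There are constants $C_1,N$ with the following property. Let $X$ be normalized and non-resonant, and let $0<\delta\leqslant\sigma-\sigma_0/2$. Suppose that
\[
[X-X_0]_\sigma\leqslant\tfrac12\eps^{3/4},\qquad \|\F(X)\|_\sigma\leqslant\eps^2\varrho,\qquad C_1\delta^{-N}\varrho\leqslant\tfrac12\eps^{3/4}.
\]
Then there is a normalized $X^+$ such that
\[
[X^+-X]_{\sigma-\delta}\leqslant C_1\delta^{-N}\varrho,\qquad \|\F(X^+)\|_{\sigma-\delta}\leqslant C_1\delta^{-N}\eps^2\varrho^2 .
\]
\end{proposition}

\begin{proof}
Let $\n=-\ii z_\theta/|z_\theta|^2$, so that $\n\wedge z_\theta=1$ and $\|\n\|_\sigma\leqslant C$.

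\smallskip
\textit{Normal correction.} By Lemma \ref{lem-lin} we may apply Proposition \ref{prop-inv} to $f=-E\wedge z_\theta$. This gives $\hat a,\hat\mu\prec\varrho$ and $\beta\prec\eps^2\varrho$. Set
\[
E_1=E+L[\hat a+\beta\n]-\eps^2\hat\mu q .
\]
Since $[(\hat a+\beta\n,0,\hat\mu)]\prec\varrho$, Lemma \ref{lem-nl} gives $E_1\prec\eps^2\varrho$. By \eqref{nor} with $h=\beta\n$ and by \eqref{M},
\[
E_1\wedge z_\theta=-\beta\,\n\wedge E_\theta\prec\eps^4\varrho^2 .
\]

\textit{Tangential correction.} Write $E_1=bz_\theta+(E_1\wedge z_\theta)\n$, where $b=E_1\cdot z_\theta/|z_\theta|^2\prec\eps^2\varrho$. We solve $\cD\alpha+\hat\nu=-b$ by taking
\[
\hat\nu=-b_{0,0},\qquad \alpha_{0,0}=0,\qquad \alpha_{l,j}=\ii b_{l,j}/d^0_{l,j}\quad\text{for }(l,j)\neq0 .
\]
Lemma \ref{lem-div} and the identity $d^0_{l,0}=\eps^2\omega l$ give
\[
\hat\nu\prec\eps^2\varrho,\qquad \alpha-\langle\alpha\rangle\prec\eps^2\varrho,\qquad \langle\alpha\rangle\prec\varrho .
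\]
Put $h=\hat a+\beta\n+\alpha z_\theta$ and $Y=(h,\hat\nu,\hat\mu)$. Since $\hat a^\flat=0$ and $(\langle\alpha\rangle z_\theta)^\flat=\eps^2\langle\alpha\rangle v_\theta$, we have $h^\flat\prec\eps^2\varrho$. Hence $[Y]\prec\varrho$. By \eqref{tan},
\begin{equation}\label{res}
E+d\F(X)[Y]=(E_1\wedge z_\theta)\n+\alpha E_\theta\prec\eps^2\varrho^2 .
\end{equation}

\textit{Area correction.} The function $h\wedge z_\theta=\hat a\wedge z_\theta+\beta$ has zero mean in $\theta$. Therefore
\[
J(\varphi):=\langle(z+h)\wedge(z+h)_\theta\rangle=1+\langle h\wedge h_\theta\rangle,\qquad J-1\prec\varrho^2 .
\]
Choose $C_1$ and $N$ large compared with the constants in all these bounds. By the hypothesis on $\varrho$, both $\|J-1\|_{\sigma-\delta,2}$ and $[Y]_{\sigma-\delta}$ are then at most $\frac12$. So
\[
X^+=\big(J^{-1/2}(z+h),\ \nu+\hat\nu,\ \mu+\hat\mu\big)
\]
is well defined and normalized. Multiplication by a function of $\varphi$ commutes with $\flat$, and $[(z+h,0,0)]_{\sigma-\delta}\leqslant C$. Hence
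\[
[X^+-X-Y]_{\sigma-\delta}\leqslant C\|J-1\|_{\sigma-\delta,2}.
\]
This proves the first estimate and shows that $X^+\in\cB_{\sigma-\delta}$. By Taylor's formula and Lemma \ref{lem-nl},
\[
\|\F(X^+)\|_{\sigma-\delta}\leqslant\|E+d\F(X)[Y]\|_{\sigma-\delta}+C\eps^2\big([X^+-X-Y]_{\sigma-\delta}+[X^+-X]_{\sigma-\delta}^2\big),
\]
and the second estimate follows from \eqref{res}.
\end{proof}

\begin{proposition}\label{prop-sol}
There are a Cantor set $\mathscr C_\eps\subset I$ with $|I\setminus\mathscr C_\eps|\leqslant C\sqrt\eps$, and a normalized $X$ defined for $\lambda\in\mathscr C_\eps$, such that $\F(X)=0$ and $[X-X_0]_{\sigma_0/2}\leqslant C\eps$.
\end{proposition}

\begin{proof}
Let $\sigma_n=\frac12\sigma_0(1+2^{-n})$, and fix $M\geqslant1$ with $C_1(\sigma_n-\sigma_{n+1})^{-N}\leqslant M^{n+1}$ for all $n\geqslant0$. Let $\varrho_0=C\eps$, with the constant of Lemma \ref{lem-nl}, and let $\varrho_n=(8M)^{-n}\varrho_0$.

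Starting from $X_0$ on $\Lambda_0=I$, we construct decreasing compact sets $\Lambda_n$ and normalized $X_n=(z_n,\nu_n,\mu_n)$ on $\Lambda_n$ such that
\begin{equation}\label{ind}
\|\F(X_n)\|_{\sigma_n}\leqslant\eps^2\varrho_n,\qquad [X_{m+1}-X_m]_{\sigma_{m+1}}\leqslant M8^{-m}\varrho_0\quad(m<n).
\end{equation}
Assume \eqref{ind} at rank $n$. Then $[X_n-X_0]_{\sigma_n}\leqslant2M\varrho_0\leqslant\frac12\eps^{3/4}$. Define
\[
\Lambda_{n+1}=\big\{\lambda\in\Lambda_n:\ |d^\iota_{l,j}(\nu_n)|\geqslant2\gamma j^{-2}\ \text{for all admissible indices with }|j|\geqslant2^n\big\}.
\]

\textit{Iteration.} We claim that $X_n$ is non-resonant on $\Lambda_{n+1}$. Only the indices with $|j|<2^n$ need checking. Choose $m<n$ with $2^m\leqslant|j|<2^{m+1}$. On $\Lambda_{n+1}\subset\Lambda_{m+1}$ we have $|d^\iota_{l,j}(\nu_m)|\geqslant2\gamma j^{-2}$, while \eqref{ind} gives
\[
|j|\,|\nu_n-\nu_m|\leqslant C|j|\eps^38^{-m}\leqslant8C\eps^3j^{-2}\leqslant\gamma j^{-2}.
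\]
This proves the claim. Proposition \ref{prop-step} now produces $X_{n+1}$ on $\Lambda_{n+1}$. It satisfies \eqref{ind}, because $M^{n+1}\varrho_n=M8^{-n}\varrho_0$, and $M^{n+1}\varrho_n^2\leqslant\varrho_{n+1}$ as soon as $8M^2\varrho_0\leqslant1$.

\smallskip
\textit{Measure.} An admissible index can remove points of $\Lambda_n$ only if it satisfies \eqref{crit}. For each $j$ there are at most $C|j|\eps^{-2}$ such indices. For any of them, the bounds $|\omega'|\geqslant1/C$ and $\Lip\nu_n\leqslant\eps^{1/4}$ show that $d=d^\iota_{l,j}(\nu_n)$ satisfies
\[
|d(\lambda_1)-d(\lambda_2)|\geqslant|j|\,|\lambda_1-\lambda_2|/C,\qquad \lambda_1,\lambda_2\in\Lambda_n .
\]
So this index removes a set of diameter at most $C\gamma|j|^{-3}$. Therefore
\[
|\Lambda_n\setminus\Lambda_{n+1}|\leqslant C\gamma\eps^{-2}\sum_{|j|\geqslant2^n}j^{-2}\leqslant C2^{-n}\sqrt\eps .
\]

\textit{Limit.} On $\Lambda_\infty=\bigcap\Lambda_n$, the sequence $X_n$ converges in $[\,\cdot\,]_{\sigma_0/2}$ to a normalized zero $X$ of $\F$, and $[X-X_0]_{\sigma_0/2}\leqslant2M\varrho_0$. The function $\nu/(\eps^2\omega)$ is continuous and injective on $\Lambda_\infty$, since $\Lip\nu\leqslant\eps^{1/4}$. It takes only irrational values, since $X$ is non-resonant. Hence the compact set $\Lambda_\infty$ contains no interval. Discarding countably many points leaves a perfect set, which is the Cantor set $\mathscr C_\eps$.
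\end{proof}

By Lemma \ref{lem-euler}, we have $\mu=0$, and $X$ gives a $T(\lambda)$-periodic patch solution of \eqref{euler} for each $\lambda\in\mathscr C_\eps$. It remains to describe its shape.

\subsection{Asymptotics of the boundary}

Take $\sigma=\sigma_0/2$. Proposition \ref{prop-sol} gives
\begin{equation}\label{shape}
z=a+c\zeta-\eps^2\bar\w\bar\zeta+O(\eps^3),\qquad a=O(\eps),\qquad c=1+O(\eps),
\end{equation}
with the remainders bounded in $\|\cdot\|_{\sigma,2}$. The normalization reads $|c|^2+\eps^4\langle v\wedge v_\theta\rangle=1$, so $|c|=1+O(\eps^4)$. We show that, up to $O(\eps^3)$, the translation $a$ is only a shift in time.

By \eqref{star}, the integrals over $\Omega$ below are Lipschitz functions of $z$. Comparing $z$ with the ellipse in \eqref{shape}, we see that the centroid $x_c=\frac1\pi\int_\Omega x\,dx$ equals $a+O(\eps^3)$. In the time variable $t/\eps^2$, the domain $\Omega$ is transported by $\nabla^\perp\psi_z$. The logarithmic kernel again drops out by antisymmetry, and \eqref{k2} gives
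\[
\omega\,\partial_\varphi x_c=\frac1{2\pi^2}\iint_{\Omega\times\Omega}\nabla_x^\perp k=Ax_c+\frac\eps{2\pi^2}\iint_{\Omega\times\Omega}\nabla_x^\perp\tilde k,\qquad \tilde k=\frac{k-k_2}\eps .
\]
Replacing $\Omega$ by the disc of center $a$ and radius $|c|$ changes the last integral by $O(\eps^2)$. On the disc, the mean value property gives the value $\pi^2|c|^4(\nabla_x^\perp\tilde k)(a,a)$. This is also $O(\eps^2)$, because $\nabla_x^\perp\tilde k$ vanishes to second order at the origin. Thus $\cL x_c=O(\eps^3)$. Lemma \ref{lem-ode} and (c) now yield
\[
a=s\,p_\varphi+O(\eps^3)
\]
for a real number $s=s(\lambda)$, and $s=O(\eps)$ by \eqref{shape}.

Fix $\lambda\in\mathscr C_\eps$. From here on, remainders are measured in an arbitrary $C^n$ norm. We have $p(\varphi)+\eps a(\varphi)=p(\varphi+\eps s)+O(\eps^4)$. Define the real analytic function $\tilde z$ by
\[
p(\varphi)+\eps z\big(\varphi,\theta-\arg c(\varphi)\big)=p(\varphi+\eps s)+\eps\tilde z(\varphi+\eps s,\theta).
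\]
After a translation of time by $\eps s/\omega$, our solution has the boundary $p(\omega t)+\eps\tilde z(\omega t,\T)$. By \eqref{shape}, $\tilde z=\zeta-\eps^2\bar\w\bar\zeta+O(\eps^3)$, and therefore
\[
\arg\tilde z=\theta+O(\eps^2),\qquad |\tilde z|^2=1-2\eps^2\Rea(\w e^{2\ii\theta})+O(\eps^3).
\]
Take $\arg\tilde z$ as the new angle and define $r$ by $|\tilde z|^2=1+2\eps r$. Then $r$ is real analytic, and $r=-\eps\Rea(\w e^{2\ii\theta})+O(\eps^2)$. In view of \eqref{w}, this proves Theorem \ref{thm2}, and with it Theorem \ref{thm1}.\qed

\end{document}
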